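\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\U{U}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\id{id}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:sp}}
\newtheorem*{thmB}{Theorem \ref{thm:general}}
\numberwithin{equation}{section}

\title[Fourier multipliers and approximation properties]{Fourier multipliers and approximation properties for noncommutative $L^p$-spaces of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafforgue and de la Salle, and later de Laat, used Schur multipliers to show that the noncommutative $L^p$-spaces of higher rank lattices fail the operator space approximation property (OAP) for $p$ far from $2$. We give a different obstruction, which comes from Fourier multipliers and from the zeros of the Plancherel density. We prove that for a lattice $\Gamma$ in $\Sp(n,\R)$, with $n\ge 3$, the space $L^p(L(\Gamma))$ fails the OAP whenever $\max(p,p')>2+\frac{3}{2n-3}$. For $n\geq4$ this goes below the Bochner--Riesz exponent $\frac{2n}{n-1}$. For lattices in arbitrary simple Lie groups with finite center and real rank $r\ge2$, we obtain the range $\max(p,p')>2+\frac5{2r-3}$.
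\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group, and let $L(\Gamma)$ be its von Neumann algebra, with canonical trace $\tau$. For $1<p<\infty$, we give $L^p(L(\Gamma))$ its natural operator space structure \cite{pisier}, and we write $p'$ for the conjugate exponent.

An operator space $E$ has the operator space approximation property (OAP) if there is a net $T_\alpha$ of finite-rank maps on $E$ with $(\id\otimes T_\alpha)v\to v$ for every $v\in\mathcal K(\ell^2)\otimes_{\min}E$. It has the stronger completely bounded approximation property (CBAP) if the identity is a pointwise limit of finite-rank maps with uniformly bounded completely bounded norms.

For lattices in simple Lie groups of real rank at most one, $L^p(L(\Gamma))$ has the CBAP \cite{jungeruan}. In higher rank, the OAP is known to fail in the following cases.
\begin{itemize}
\item Lafforgue and de la Salle \cite{ldls} treated lattices in $\SL(n,\R)$, $n\ge3$, for $\max(p,p')>4$. Lai and Liu \cite{lailiu} have shown that this is optimal for $n=3$.
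\item De Laat \cite{delaat} treated $\Sp(2,\R)$, and hence all higher rank simple Lie groups with finite center, for $\max(p,p')>12$. The number $12$ was lowered to $10$ in \cite{dlds1}.
\item De Laat and de la Salle \cite{dlds2} treated $\SL(2d-1,\R)$, and groups containing it, for $\max(p,p')>2+\frac2{d-1}$. For the group $\Sp(n,\R)$ of real rank $n$, this gives a threshold of at least $2+\frac4{n-1}$.
\end{itemize}
These proofs all pass from Fourier multipliers to Schur multipliers and then estimate Schatten norms of averaging operators on compact groups. In this article we keep the Fourier multipliers, which turn out to obey further constraints. We prove two theorems.

\begin{thmA}
Let $n\geq3$, and let $\Gamma$ be a lattice in a connected Lie group with finite center that is locally isomorphic to $\Sp(n,\R)$. If $1<p<\infty$ and $\max(p,p')>2+\frac3{2n-3}$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP.
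\end{thmA}

For a simple Lie group $G$, let $N(G)$ be the minimum, over the simple restricted roots $\beta$, of the number of positive indivisible roots that are not orthogonal to $\beta$. In real rank $r$ we have $N(G)\geq 2r-1$.

\begin{thmB}
Let $\Gamma$ be a lattice in a connected simple Lie group $G$ with finite center and real rank $r\geq2$. If $1<p<\infty$ and $\max(p,p')>2+\frac5{N(G)-2}$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP. In particular, this holds if $\max(p,p')>2+\frac5{2r-3}$.
\end{thmB}

The second theorem contains the main theorem of \cite{delaat} for $1<p<\infty$, with $7$ in place of $12$. The first theorem is the sharper one. For $n\geq4$ we have
\[
2+\frac3{2n-3}<\frac{2n}{n-1}=2+\frac2{h^\vee-2},
\]
where $h^\vee=n+1$ is the dual Coxeter number of $\Sp(n,\R)$. The right-hand side is the natural limit of the compact group method for $\Sp(n,\R)$. Indeed, to control the dependence of a multiplier on $\|\wedge^ng\|$, that method needs averaging operators on the Lagrangian Grassmannian, whose eigenvalues have size $k^{-(n-1)/2}$ and multiplicity of order $k^{n-1}$. For $n=2$ this is the condition $p>4$ in the Legendre polynomial estimate of \cite{delaat}. We mention this comparison for orientation only, and neither prove nor use it.

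The idea of the proof is as follows. If we translate a multiplier and average it over the maximal compact subgroup, we get a radial function with a corner along each wall of the Weyl chamber. The size of the corner is a derivative of the original multiplier. The corner scatters a wave packet whose spectrum lies near $0$, where the Plancherel density vanishes to high order, into a region where the density is much larger. For $p$ far enough from $2$, this forces the derivative to be integrable at infinity. For $\Sp(n,\R)$ we use spherical functions of $K$-type $\det$. They do not vanish at the wall of the long root, which strengthens the scattering, and the zeros coming from the short roots are all preserved.

Testing radial multipliers on radial functions goes back to Herz \cite{herz}. In rank one it was recently used to distinguish Fourier multipliers from Schur multipliers \cite{gppw}. The passage to lattices follows \cite{haagerup}, \cite{haagerupkraus}, \cite{jungeruan} and \cite{ldls}. That a very weak modulus of continuity suffices to rule out the OAP was pointed out by de la Salle \cite{dls}.

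We do not determine the optimal ranges. In particular, we do not know whether some lattice fails the OAP for every $p\ne2$. Our argument says nothing about approximation by Schur multipliers.

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:mult} establishes the asymptotic behaviour of Fourier multipliers, and Section \ref{sec:lattices} deduces the two theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a connected simple Lie group with finite center and real rank $r\geq2$.

\subsection{Fourier multipliers}
For $f\in L^2(G)$, let $\Lambda_f$ denote left convolution by $f$. We equip $L(G)$ with the Plancherel trace, so that $\|\Lambda_f\|_2=\|f\|_2$. Let $\mathcal D(G)$ consist of the $f\in L^2(G)$ for which $\Lambda_f$ is bounded and belongs to $L^1(L(G))$. For such $f$, put $\|f\|_{(q)}=\|\Lambda_f\|_{L^q(L(G))}$.

For $\varphi\in L^\infty(G)$, let $\|\varphi\|_{M_p}$ be the least $C\in[\|\varphi\|_\infty,\infty]$ such that
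\[
\Big|\int_G\varphi f\overline h\,\Big|\le C\|f\|_{(p)}\|h\|_{(p')}\qquad\text{for all } f,h\in\mathcal D(G).
\]
This does not depend on the normalization of the Haar measure. The norms $\|\cdot\|_{(q)}$ are invariant under left and right translation and under complex conjugation. Hence $\|\varphi\|_{M_p}=\|\varphi\|_{M_{p'}}$, and averaging translates of $\varphi$ does not increase $\|\varphi\|_{M_p}$.

\subsection{The Cartan projection of a product}
Let $G=K\exp(\overline{\fa^+})K$ be a Cartan decomposition, and let $\mu:G\to\overline{\fa^+}$ be the Cartan projection. We identify $\fa$ with its dual by a Weyl group invariant inner product. We write $W$ for the Weyl group, $\Sigma^+$ for the set of positive indivisible roots, $\Delta$ for the set of simple roots and $\rho$ for the usual half sum. Put
\[
d(H)=\min_{\alpha\in\Delta}\alpha(H).
\]
We normalize the Haar measure so that $\int_GF=\int_{\fa^+}F(e^H)J(H)\,dH$ for $K$-bi-invariant $F$. Here $J(H)=\prod_{\alpha>0}(2\sinh\alpha(H))^{m_\alpha}$, the product being over all positive roots.

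There are irreducible real representations $\pi_1,\dots,\pi_r$ of $G$ with one-dimensional highest weight spaces, whose highest weights $\omega_i$ form a basis of $\fa$. For suitable Euclidean norms, $\pi_i(K)$ is orthogonal and $\pi_i(\exp\fa)$ is symmetric, so that $\log\|\pi_i(g)\|=\omega_i(\mu(g))$ (see \cite[Chapter 6]{bq}). Let $v_i$ be a unit highest weight vector, and put $a_i(k)=\langle\pi_i(k)v_i,v_i\rangle$. For almost every $k\in K$, define $\eta(k)\in\fa$ by $\omega_i(\eta(k))=\log|a_i(k)|$.

Fix a smooth, compactly supported, $K$-bi-invariant probability density $\kappa$ on $G$. To $\varphi\in L^\infty(G)$ we associate the functions
\begin{equation}\label{eq:Phi}
\varphi^\natural(g)=\int_K\int_G\varphi(kgx)\kappa(x)\,dx\,dk,\qquad
\Phi(H)=\int_K\varphi^\natural(e^{H+\eta(k)})\,dk .
\end{equation}
Then $\varphi^\natural$ is $K$-bi-invariant and $\|\varphi^\natural\|_{M_p}\le\|\varphi\|_{M_p}$. Both $H\mapsto\varphi^\natural(e^H)$ and $\Phi$ are $C^1$-functions on $\fa$, with gradient bounded by $C\|\varphi\|_\infty$.

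\begin{lem}\label{lem:product}
There are $c_0,C>0$ such that, whenever $d(X)\geq t$ and $d(H)\ge t$ with $t\geq0$,
\[
\Big|\int_K\varphi^\natural(e^Xke^H)\,dk-\Phi(X+H)\Big|\le Ce^{-c_0t}\|\varphi\|_\infty .
\]
\end{lem}
\begin{proof}
We may assume that $t$ is large. The operator $e^{-\omega_i(H)}\pi_i(e^H)$ is within $e^{-t}$ of the orthogonal projection onto $\R v_i$, and likewise for $X$. Therefore
\[
e^{-\omega_i(X+H)}\|\pi_i(e^Xke^H)\|=|a_i(k)|+O(e^{-t}).
\]
If $|a_i(k)|\geq e^{-t/2}$ for all $i$, it follows that
\[
\mu(e^Xke^H)=X+H+\eta(k)+O(e^{-t/2}).
\]
Each $a_i$ is a nonzero real analytic function on the compact connected group $K$, so some negative power of $|a_i|$ is integrable. Hence the remaining $k$ form a set of measure $O(e^{-c_0t})$. The gradient bound for $\varphi^\natural$ completes the proof.
\end{proof}

\subsection{Spherical functions with a one-dimensional $K$-type}
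We consider a character $\chi$ of $K$ and a subset $\Sigma_\chi$ of $\Sigma^+$, in one of the following two situations:
\begin{enumerate}
\item[(I)] $G$ is arbitrary, $\chi=1$ and $\Sigma_\chi=\Sigma^+$;
\item[(II)] $G=\Sp(n,\R)$, $K=\U(n)$, $\chi=\det$, and $\Sigma_\chi=\{e_j\pm e_k: j<k\}$ is the set of positive short roots.
\end{enumerate}
A function $f$ is $\chi$-spherical if $f(k_1gk_2)=\chi(k_1k_2)^{-1}f(g)$. Let $\phi_\lambda$, for $\lambda\in\fa$, be the tempered elementary $\chi$-spherical functions. They satisfy $\phi_{\sigma\lambda}=\phi_\lambda$ for $\sigma\in W$. We need the three facts below. For (I), see \cite[Chapter IV]{helgason}. For (II), see \cite{shimeno} and \cite[Part I, Chapter 5]{hs}.

\smallskip
\emph{The $c$-function.} Up to a positive constant, $c(\lambda)=\prod_{\alpha\in\Sigma^+}c_\alpha(\langle\lambda,\alpha\rangle)$. The factor $c_\alpha$ is meromorphic and depends only on the $W$-orbit of $\alpha$. It has no real zeros, and $c_\alpha(-z)=\overline{c_\alpha(z)}$ for real $z$. If $\alpha\in\Sigma_\chi$, its only real pole is a simple pole at $0$. Otherwise it has no real pole. In case (II), the factors for $e_j\pm e_k$ and for $2e_j$ are, respectively,
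\[
\frac{\Gamma\big(\frac i2(\lambda_j\pm\lambda_k)\big)}{\Gamma\big(\frac12+\frac i2(\lambda_j\pm\lambda_k)\big)}
\qquad\text{and}\qquad
\frac{\Gamma\big(\frac12+\frac i2\lambda_j\big)}{\Gamma\big(1+\frac i2\lambda_j\big)} .
\]
Thus $|c|$ is $W$-invariant, and on bounded sets
\begin{equation}\label{eq:c}
|c(\lambda)|^{-1}\asymp\prod_{\alpha\in\Sigma_\chi}|\langle\lambda,\alpha\rangle| .
\end{equation}
The quotient $r_\sigma(\lambda)=c(\sigma\lambda)/c(\lambda)$ extends to a smooth unimodular function on $\fa$. For the reflection $s$ in a simple root $\beta$, it equals $c_\beta(-z)/c_\beta(z)$ with $z=\langle\lambda,\beta\rangle$. Hence $r_s(0)=-1$ if $\beta\in\Sigma_\chi$, and $r_s(0)=1$ otherwise.

\smallskip
\emph{The Plancherel theorem.} Put $dm=(2\pi)^{-r}|W|^{-1}|c|^{-2}d\lambda$. The map $F\mapsto f=\int F\phi_\lambda\,dm$ extends to a unitary from the $W$-invariant functions in $L^2(m)$ onto the $\chi$-spherical functions in $L^2(G)$. It takes products to convolutions and complex conjugation to the involution. Consequently, $\|f\|_{(q)}=\|F\|_{L^q(m)}$ for bounded, compactly supported $F$. There is no discrete part in case (II), since for $\Sp(n,\R)$ and $\chi=\det^l$ such parts occur only when $|l|>1$.

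\smallskip
\emph{The Harish-Chandra expansion.} Uniformly for regular $\lambda$ in a bounded set and for $d(H)\geq1$,
\begin{equation}\label{eq:HC}
e^{\rho(H)}\phi_\lambda(e^H)=\sum_{\sigma\in W}c(\sigma\lambda)e^{i\langle\sigma\lambda,H\rangle}+O\big(|c(\lambda)|e^{-d(H)}\big).
\end{equation}

\subsection{Wave packets}
On a Euclidean space we use the convention $u(H)=\int\hat u(\lambda)e^{i\langle\lambda,H\rangle}d\lambda$, and $a(D)u$ denotes the function with transform $a\hat u$. If $\hat u$ is smooth and supported in $\{\lambda\in\fa:|\lambda|\le2\}$, we put
\[
u^\sharp=\int_\fa\hat u(\lambda)c(\lambda)^{-1}\phi_\lambda\,d\lambda,\qquad
\tilde u(H)=\sum_{\sigma\in W}(r_\sigma(D)u)(\sigma^{-1}H).
\]
On such functions, $r_\sigma(D)$ acts as convolution by a fixed Schwartz function.

\begin{lem}\label{lem:packets}
For $u$ as above, the following hold.
\begin{enumerate}
\item[(a)] $\|u^\sharp\|_2^2=|W|^{-1}\|\tilde u\|_2^2\le|W|\,\|u\|_2^2$.
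\item[(b)] If the support of $\hat u$ consists of regular elements, then $u^\sharp\in\mathcal D(G)$ and $\|u^\sharp\|_{(q)}\le C\big\|\hat u\,|c|^{1-2/q}\big\|_{L^q(\fa)}$.
\item[(c)] If $d(H)\geq1$, then $|J(H)^{1/2}u^\sharp(e^H)-\tilde u(H)|\le Ce^{-d(H)}\|\hat u\|_1$.
\item[(d)] If $s$ is a simple reflection and $\hat v(\lambda)=\overline{r_s(\lambda)}\,\hat u(s\lambda)$, then $v^\sharp=u^\sharp$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F=\sum_\sigma(\hat u\,\overline c)\circ\sigma$. Then $u^\sharp=(2\pi)^r\int F\phi_\lambda\,dm$, and the Fourier transform of $\tilde u$ is $F/\overline c$. So (a) and (b) follow from the Plancherel theorem. Part (c) follows from \eqref{eq:HC}, because $J^{1/2}e^{-\rho}=1+O(e^{-d})$. Part (d) is the substitution $\lambda\mapsto s\lambda$.
\end{proof}

\section{Fourier multipliers on higher rank Lie groups}\label{sec:mult}

In this section, $2<p<\infty$ and $\eps=\frac12-\frac1p$. For $\beta\in\Delta$ and $\chi$ as in (I) or (II), put
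\[
N=\#\{\alpha\in\Sigma_\chi:\langle\alpha,\beta\rangle\neq0\},\qquad
\ell=\begin{cases}1&\text{if }\beta\in\Sigma_\chi,\\0&\text{otherwise,}\end{cases}
\]
and
\[
\gamma(\beta,\chi)=(2N+1)\eps-\ell-\tfrac32 .
\]
Our aim is the following description of multipliers at infinity.

\begin{prp}\label{prp:main}
Suppose that for every $\beta\in\Delta$ there is a $\chi$ with $\gamma(\beta,\chi)>0$. Then there are $\delta,C>0$ and functions $w_j\in L^1(G)$, $j\geq1$, such that:
\begin{enumerate}
\item $\int_Gw_j=1$ for all $j$;
\item $\int_G\varphi w_j\to0$ for every bounded $\varphi$ that tends to $0$ at infinity;
\item $|\int_G\varphi\,(w_{j+1}-w_j)|\le C2^{-\delta j}\|\varphi\|_{M_p}$ for every $\varphi\in L^\infty(G)$.
\end{enumerate}
\end{prp}

We first work with a single pair $(\beta,\chi)$. Let $s$ be the reflection in $\beta$, and put $\mathbf n=\beta/|\beta|$. We write $H=H'+t\mathbf n$ and $\lambda=\lambda'+\nu\mathbf n$, with $H',\lambda'\in\beta^\perp$. Fix $\xi\in\beta^\perp$ with $\alpha(\xi)>0$ for all simple $\alpha\neq\beta$. The stabilizer of $\xi$ in $W$ is $\{1,s\}$.

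Fix $0<\delta\le\frac14$. Let $L$ be large, and put $R=L^\delta$ and
\[
B=\{H':|H'-LR\xi|\le LR^{1/2}\},\qquad I=[R^{1/2},R^2],\qquad Q=B+I\mathbf n .
\]
On the $R^{1/4}$-neighbourhood of $Q$ we have $d(H)\gtrsim R^{1/2}$. In particular, this neighbourhood is contained in $\fa^+$.

We call a quantity \emph{negligible} if it is $O(L^{-A})$ for every $A$. A function is \emph{concentrated} on a set if its $L^2$-norm on the complement is negligible. All functions below have norms bounded by a power of $L$. Therefore, convolution by a fixed Schwartz function takes a function concentrated on a set to a function concentrated on the $R^{1/4}$-neighbourhood of that set.

\begin{lem}\label{lem:test}
There are $\chi$-spherical functions $f,h\in\mathcal D(G)$, a function $g$ on $\beta^\perp$ and a function $\theta$ on $\R$ such that:
\begin{enumerate}
\item[(i)] $\|f\|_{(p')}\|h\|_{(p)}\le CR^{N+1}L^{r-1+1/p-2N\eps}$;
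\item[(ii)] the function $L^\ell(f\overline h)(e^H)J(H)-1_Q(H)|g(H')|^2\theta(t)$ has negligible norm in $L^1(\fa^+)$;
\item[(iii)] $\int_B|g|^2\asymp L^{r-1}$, the integral $\int_I\theta$ is negligible, and
\[
\Big|\int_It\,\theta(t)\,dt\Big|\asymp\int_It\,|\theta(t)|\,dt\asymp R^{\ell+2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the profiles.} Choose a closed ball $U\subset\beta^\perp$ on which no root in $\Sigma^+\setminus\{\beta\}$ vanishes. Choose $\psi\neq0$ with $\hat\psi$ smooth and supported in $U$, and put
\[
g(H')=\psi\big((H'-LR\xi)/L\big).
\]
Then $g$ is concentrated on $B$, and $\int_B|g|^2\asymp L^{r-1}$. Moreover, $\hat g$ is supported in $U/L$ and is $O(L^{r-1})$.

Let $\varsigma=(-1)^\ell=r_s(0)$. Choose $\nu_0>0$ so small that $\lambda'+\nu\mathbf n$ is regular whenever $\lambda'\in U$ and $0<|\nu|\le2\nu_0$. Choose a function $y_0$ on $\R$ with $y_0(-t)=\varsigma y_0(t)$ and $y_0^{(\ell)}(0)=1$, such that $\hat y_0$ is smooth and supported in $\{\nu_0\le|\nu|\le2\nu_0\}$. Put $y(t)=y_0(t/L)$.

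Next we use a function of Stieltjes. Let
\[
\vartheta(x)=x^{-1}e^{-(\log x)^2}\sin(\pi\log x)\quad\text{for }x>0,\qquad\vartheta(x)=0\quad\text{for }x\le0 .
\]
This is a Schwartz function that vanishes to infinite order at $0$, and
\begin{equation}\label{eq:moments}
\int_0^\infty x^j\vartheta(x)\,dx=\sqrt\pi\,e^{(j^2-\pi^2)/4}\sin\frac{\pi j}2\qquad(j\in\mathbb Z).
\end{equation}
Put
\[
k(t)=(t/R)^{-\ell}\vartheta(t/R),\qquad b(t)=k(t)+\varsigma k(-t).
\]
By \eqref{eq:moments}, all moments of $b$ vanish. Thus $\hat b(\nu)=Rb_0(R\nu)$, where $b_0$ is a fixed Schwartz function that vanishes to infinite order at $0$. In particular,
\begin{equation}\label{eq:flat}
\sup\{|\hat b(\nu)|:|\nu|\le L^{-1/2}\}\quad\text{is negligible.}
\end{equation}

Finally, let $\zeta$ be a smooth even real function that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. We regard $r_s$ as a function of $\nu$, and put
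\[
a=\zeta\cdot(1+\varsigma\overline{r_s}),\qquad y_1=a(D)y,\qquad k_1=a(D)k,\qquad\theta=L^\ell y_1\overline{k_1}.
\]
The operator $a(D)$ is convolution by a fixed Schwartz function with integral $a(0)=2$. Since $r_s(-\nu)=\overline{r_s(\nu)}$, the function $|a|$ is even. The function $k$ is negligible outside $[2R^{1/2},R^2/2]$, both in $L^1$ and in $L^2$. Hence the same is true of $k_1$ outside $I$.

\smallskip
\emph{Step 2: proof of (i).} Define $f=u_1^\sharp$ and $h=u_2^\sharp$, where
\[
\hat u_1(\lambda)=\hat g(\lambda')\hat y(\nu),\qquad
\hat u_2(\lambda)=\hat g(\lambda')\,\zeta(\nu)\big(1-\zeta(L^{1/2}\nu)\big)\hat b(\nu).
\]
For large $L$, both supports consist of regular elements. Let $P=\#\Sigma_\chi$.

The function $\hat u_1$ is $O(L^r)$ and is supported in a ball of radius $O(1/L)$ around $0$. On this ball, $|c|^{-1}\le CL^{-P}$ by \eqref{eq:c}. Since $1-2/p'=-2\eps$, Lemma \ref{lem:packets}(b) gives
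\[
\|f\|_{(p')}\le CL^{r/p-2P\eps}.
\]

On the support of $\hat u_2$ we have $|\nu|\geq\frac12L^{-1/2}$. Hence $|\langle\lambda,\alpha\rangle|\asymp|\nu|$ if $\alpha$ is not orthogonal to $\beta$, and $|\langle\lambda,\alpha\rangle|\asymp1/L$ if it is. So $|c|\le CL^{P-N}|\nu|^{-N}$ there. Since $1-2/p=2\eps$, we obtain
\begin{align*}
\|h\|_{(p)}&\le CL^{(r-1)/p'+2(P-N)\eps}\Big(\int_\R|Rb_0(R\nu)|^p|\nu|^{-2N\eps p}\,d\nu\Big)^{1/p}\\
&\le CR^{N+1}L^{(r-1)/p'+2(P-N)\eps}.
\end{align*}
The product of the two bounds is (i).

\smallskip
\emph{Step 3: proof of (ii).} We regard $f$ and $h$ as functions on $\fa^+$ through the exponential map, and we begin with $h$. By \eqref{eq:flat} and Lemma \ref{lem:packets}(a), deleting the factor $1-\zeta(L^{1/2}\nu)$ changes $h$ negligibly in $L^2(G)$. After deleting it, we apply Lemma \ref{lem:packets}(d) to the term of $b$ that comes from $\varsigma k(-t)$. This shows that $h-v^\sharp$ is negligible in $L^2(G)$, where $v=g\otimes k_1$.

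The function $v$ is concentrated on $Q$. So $(r_\sigma(D)v)\circ\sigma^{-1}$ has the same $L^2$-norm as $v$ and is concentrated in the chamber $\sigma\fa^+$. Hence, up to negligible errors,
\[
\|\tilde v\|_2^2=|W|\,\|v\|_2^2\qquad\text{and}\qquad\tilde v=v\ \text{ in }L^2(Q).
\]
By Lemma \ref{lem:packets}(a) and (c), again up to negligible errors,
\[
\int_{\fa^+}|v^\sharp|^2J=\|v\|_2^2\qquad\text{and}\qquad J^{1/2}v^\sharp=v\ \text{ in }L^2(Q).
\]
It follows that $J^{1/2}v^\sharp$ has negligible norm on $\fa^+\setminus Q$. We conclude that
\begin{equation}\label{eq:h}
J^{1/2}h-1_Q\,(g\otimes k_1)\quad\text{is negligible in }L^2(\fa^+).
\end{equation}

Now consider $f$. Each $r_\sigma(D)u_1$ is concentrated within distance $O(LR^{1/2})$ of $LR\xi$, and $Q$ also lies within such a distance of $LR\xi$. If $\sigma\notin\{1,s\}$, then $|\sigma LR\xi-LR\xi|\asymp LR$. So the corresponding term of $\tilde u_1$ is negligible in $L^2(Q)$. Since $\hat u_1(s\lambda)=\varsigma\hat u_1(\lambda)$, the terms with $\sigma=1$ and $\sigma=s$ add up to $g\otimes y_1$. By Lemma \ref{lem:packets}(c),
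\begin{equation}\label{eq:f}
J^{1/2}f-g\otimes y_1\quad\text{is negligible in }L^2(Q).
\end{equation}
Now (ii) follows from \eqref{eq:h}, \eqref{eq:f} and the Cauchy--Schwarz inequality.

\smallskip
\emph{Step 4: proof of (iii).} As $|a|$ is even and $\hat y(-\nu)=\varsigma\hat y(\nu)$,
\[
\int_\R y_1\overline{k_1}=2\pi\int_\R|a|^2\hat y\,\overline{\hat k}=\pi\int_\R|a|^2\hat y\,\overline{\hat b}.
\]
This is negligible by \eqref{eq:flat}. Since $y_1$ is bounded and $k_1$ is negligible outside $I$, the integral $\int_I\theta$ is negligible as well.

By Taylor's formula and the description of $a(D)$ as a convolution,
\begin{align*}
|k_1(t)-2k(t)|&\le CR^{-1}(1+|t|/R)^{-10},\\
|L^\ell y_1(t)-2t^\ell|&\le C\big(\ell+(1+|t|)^{\ell+1}/L\big).
\end{align*}
Using $R^2\le L$, we get
\[
R^{-\ell}\theta(Rx)=4\vartheta(x)+O\big(R^{-1}(1+|x|)^{-5}\big).
\]
By \eqref{eq:moments}, $\int x\vartheta(x)\,dx\neq0$. This gives the last assertion of (iii).
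\end{proof}

The two test functions control an average of the derivative of $\Phi$ in the direction of $\beta$.

\begin{lem}\label{lem:derivative}
For large $L$, there is a complex measure $\mu_{\beta,L}$ supported in $Q$, with total mass $1$ and total variation at most $C$, such that the following holds. For all $\varphi\in L^\infty(G)$ and all $X\in\fa$ with $d(X)\geq L$, the function $\Phi$ of \eqref{eq:Phi} satisfies
\[
\Big|\int\partial_{\mathbf n}\Phi(X+H)\,d\mu_{\beta,L}(H)\Big|\le CL^{-1-\gamma(\beta,\chi)+(N+1)\delta}\|\varphi\|_{M_p}.
\]
\end{lem}
\begin{proof}
We may assume that $\|\varphi\|_{M_p}\le1$. The function $\varphi_X(x)=\int_K\varphi^\natural(e^Xkx)\,dk$ is $K$-bi-invariant, and $\|\varphi_X\|_{M_p}\le1$. Hence
\[
\Big|\int_G\varphi_Xf\overline h\,\Big|\le\|f\|_{(p')}\|h\|_{(p)}.
\]
The function $f\overline h$ is also $K$-bi-invariant. By Lemma \ref{lem:product}, the difference $\varphi_X(e^H)-\Phi(X+H)$ is negligible, uniformly on $Q$. So (i) and (ii) of Lemma \ref{lem:test} give
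\begin{equation}\label{eq:tested}
\Big|\int_B\int_I\Phi(X+H'+t\mathbf n)\,|g(H')|^2\theta(t)\,dt\,dH'\Big|\le CR^{N+1}L^{\ell+r-1+1/p-2N\eps}.
\end{equation}

For $t\in I$, put $\Theta(t)=\int_t^{R^2}\theta$. We integrate by parts in $t$. The boundary term is a bounded multiple of $\int_I\theta$, so it is negligible. Hence \eqref{eq:tested} remains true with $\Phi$ replaced by $\partial_{\mathbf n}\Phi$ and $\theta$ replaced by $\Theta$.

We have $\int_I\Theta=\int_I(t-R^{1/2})\theta(t)\,dt$ and $\int_I|\Theta|\le\int_It|\theta(t)|\,dt$. By (iii), the measure $1_Q|g|^2\Theta\,dH$ therefore has total variation $O(L^{r-1}R^{\ell+2})$, and its total mass $Z$ satisfies $|Z|\asymp L^{r-1}R^{\ell+2}$. Let $\mu_{\beta,L}$ be this measure divided by $Z$. The lemma follows, because
\[
\ell+\tfrac1p-2N\eps=-1-\gamma(\beta,\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:main}]
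For each $\beta\in\Delta$, choose $\chi$ with $\gamma(\beta,\chi)>0$. Choose $\delta\in(0,\frac14]$ such that $(N+3)\delta\le\gamma(\beta,\chi)$ for all these pairs. Let $\mu_L$ be the convolution on $\fa$ of the $r$ measures $\mu_{\beta,L}$. It has total mass $1$ and bounded total variation, and it is supported in $\{H\in\fa^+:|H|\le CL^{1+\delta}\}$. Put
\[
\Phi_L(X)=\int\Phi(X+H)\,d\mu_L(H).
\]
The set $\mathcal C_L=\{X:d(X)\geq L\}$ is convex and stable under addition of elements of $\fa^+$, and the simple roots form a basis of $\fa$. Hence Lemma \ref{lem:derivative} gives
\begin{equation}\label{eq:gradient}
|\nabla\Phi_L|\le CL^{-1-2\delta}\|\varphi\|_{M_p}\qquad\text{on }\mathcal C_L .
\end{equation}

Fix $X_0$ with $d(X_0)=1$, and consider the number
\[
\int\Phi_L(2LX_0+H)\,d\mu_{2L}(H)=\int\Phi_{2L}(2LX_0+H)\,d\mu_L(H).
\]
By \eqref{eq:gradient}, the left-hand side is within $CL^{-\delta}\|\varphi\|_{M_p}$ of $\Phi_L(LX_0)$. By \eqref{eq:gradient} for $2L$, the right-hand side is within the same distance of $\Phi_{2L}(2LX_0)$. Thus
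\[
|\Phi_{2L}(2LX_0)-\Phi_L(LX_0)|\le CL^{-\delta}\|\varphi\|_{M_p}.
\]

Take $L=2^{j+j_0}$, with $j_0$ large and fixed. By \eqref{eq:Phi}, we can write $\Phi_L(LX_0)=\int_G\varphi w_j$, where $w_j\in L^1(G)$ is an integral of translates of $\kappa$ against a finite measure. We have just proved (3), and (1) is the case $\varphi=1$. If $\varphi$ tends to $0$ at infinity, then so does $\Phi$, by dominated convergence. This gives (2), since the measures $\mu_L$ are uniformly bounded and supported in $\fa^+$.
\end{proof}

\section{Failure of the OAP for lattices}\label{sec:lattices}

We now transfer Proposition \ref{prp:main} to lattices.

\begin{lem}\label{lem:lattice}
Let $\Gamma$ be a residually finite lattice in $G$, and let $1<p<\infty$. Suppose that there are $w_j\in L^1(G)$ with properties (1)--(3) of Proposition \ref{prp:main}. Then $E=L^p(L(\Gamma))$ does not have the OAP.
\end{lem}
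\begin{proof}
Let $u_\gamma$, for $\gamma\in\Gamma$, be the canonical unitaries. Put $X_q=L^q(\mathcal B(\ell^2)\,\overline\otimes\,L(\Gamma))$ and $\langle x,y\rangle=(\Tr\otimes\tau)(xy^*)$. By \cite{pisier}, we have $X_p=S^p[E]$, and the completely bounded norm of a map $T$ on $E$ is the norm of $\id\otimes T$ on $X_p$. For completely bounded $T$, put
\[
m_T(\gamma)=\tau(T(u_\gamma)u_\gamma^*).
\]

\emph{Step 1: a multiplier on $\Gamma$.} We claim that for $x=\sum x_\gamma\otimes u_\gamma\in X_p\cap X_2$ and $y=\sum y_\gamma\otimes u_\gamma\in X_{p'}\cap X_2$,
\begin{equation}\label{eq:fell}
\Big|\sum_\gamma m_T(\gamma)\Tr(x_\gamma y_\gamma^*)\Big|\le\|T\|_{cb}\|x\|_p\|y\|_{p'}.
\end{equation}
By density, we may assume that the sums are finite and that the coefficients are finite matrices. Choose a finite quotient of $\Gamma$ into which the union of the two supports injects. Let $\pi$ be its regular representation, of dimension $D$, and put
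\[
x'=D^{-1/p}\sum\pi(\gamma)\otimes x_\gamma\otimes u_\gamma,\qquad
y'=D^{-1/p'}\sum\pi(\gamma)\otimes y_\gamma\otimes u_\gamma .
\]
By Fell's absorption principle, $\|x'\|_p=\|x\|_p$ and $\|y'\|_{p'}=\|y\|_{p'}$. The sum in \eqref{eq:fell} equals $\langle(\id\otimes T)x',y'\rangle$, which proves the claim.

\smallskip
\emph{Step 2: a multiplier on $G$.} Write $G=\bigsqcup_\gamma\Omega\gamma$ with $\Omega$ Borel, and rescale the Haar measure so that $|\Omega|=1$. Identify $L^2(G)$ with $L^2(\Omega)\otimes\ell^2(\Gamma)$. A bounded operator $\Lambda_f$, with $f\in L^2(G)$, then becomes $\sum_\gamma f_\gamma\otimes u_\gamma$, where $f_\gamma$ has kernel $f(\omega\gamma\omega'^{-1})$ on $\Omega\times\Omega$. Its norm in $X_2$ is $\|f\|_2$. Applying this to the spectral projections of $|\Lambda_f|$, we see that its norm in $X_q$ is $\|f\|_{(q)}$.

Put
\[
\varphi_T(g)=\sum_\gamma m_T(\gamma)\,|g\Omega\cap\Omega\gamma| .
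\]
The weights in this sum add up to $1$. A change of variables gives
\[
\sum_\gamma m_T(\gamma)\Tr(f_\gamma h_\gamma^*)=\int_G\varphi_Tf\overline h .
\]
By \eqref{eq:fell}, it follows that $\|\varphi_T\|_{M_p}\le\|T\|_{cb}$.

Clearly $\varphi_{\id}=1$. If $T$ has finite rank, then $m_T\in c_0(\Gamma)$, because $u_\gamma\to0$ weakly in $E$. Each function $g\mapsto|g\Omega\cap\Omega\gamma|$ is a coefficient of the regular representation of $G$. So in this case $\varphi_T$ tends to $0$ at infinity.

\smallskip
\emph{Step 3: a separating functional.} The maps $\id\otimes T$ are exactly the bounded operators on the reflexive space $X_p$ that commute with left and right multiplication by matrix units. They therefore form a weak-$*$ closed subspace of $\mathcal B(X_p)$. The weak-$*$ continuous functionals on this subspace form a norm closed space. Each of them has the form
\[
T\mapsto\sum_i\langle(\id\otimes T)x_i,y_i\rangle,\qquad\sum_i\|x_i\|_p\|y_i\|_{p'}<\infty .
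\]
After rescaling and taking block diagonal sums, we may assume that there is a single pair $(x,y)$.

The functional $\omega_j(T)=\int_G\varphi_Tw_j$ is an absolutely convergent combination of the functionals $T\mapsto m_T(\gamma)$, so it is weak-$*$ continuous. By (3) and Step 2, the sequence $(\omega_j)$ converges in norm. Its limit is of the form $\omega(T)=\langle(\id\otimes T)x,y\rangle$. By (1) we have $\omega(\id)=1$, and by (2) we have $\omega(T)=0$ for every finite-rank $T$.

By \cite[Theorem 1.5]{pisier}, we can write $x=avb$ with $a,b\in S^{2p}$ and $v\in\mathcal K(\ell^2)\otimes_{\min}E$. Moreover, $v\mapsto avb$ is a bounded map into $X_p$. A net $T_\alpha$ as in the definition of the OAP would therefore satisfy $(\id\otimes T_\alpha)x\to x$. This would give $0=\omega(T_\alpha)\to1$, a contradiction.
\end{proof}

The OAP passes to completely complemented subspaces. Hence it passes from $L^p(L(\Gamma))$ to $L^p(L(\Gamma_0))$ when $\Gamma_0$ is a subgroup of $\Gamma$, or a quotient of $\Gamma$ by a finite central subgroup. Lattices in $G$ are finitely generated. If $G$ is linear, they are therefore residually finite and virtually torsion-free, by the theorems of Mal'cev and Selberg.

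\begin{thm}\label{thm:general}
Let $\Gamma$ be a lattice in a connected simple Lie group $G$ with finite center and real rank $r\geq2$. If $1<p<\infty$ and $\max(p,p')>2+\frac5{N(G)-2}$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP. In particular, this holds if $\max(p,p')>2+\frac5{2r-3}$.
\end{thm}
\begin{proof}
After dividing by the center, we may assume that $G$ is linear. Put $\eps=|\frac12-\frac1p|$. The hypothesis says that $(2N(G)+1)\eps>\frac52$. So $\gamma(\beta,1)>0$ for every simple root $\beta$, at the exponent $\max(p,p')$. Since the norms of $M_p$ and $M_{p'}$ agree, Proposition \ref{prp:main} and Lemma \ref{lem:lattice} give the first assertion.

The number $N(G)$ is $2r-1$ for the types $A_r$, $B_r$, $C_r$ and $BC_r$, and it is $4r-7$ for $D_r$. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it is $5$, $15$, $21$, $33$ and $57$, respectively. In every case $N(G)\geq2r-1$, which gives the second assertion.
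\end{proof}

For the symplectic groups, the minimum in the definition of $N(G)$ is attained at the long simple root. There we can use the character $\det$ instead.

\begin{thm}\label{thm:sp}
Let $n\geq3$, and let $\Gamma$ be a lattice in a connected Lie group with finite center that is locally isomorphic to $\Sp(n,\R)$. If $1<p<\infty$ and $\max(p,p')>2+\frac3{2n-3}$, then $L^p(L(\Gamma))$ has neither the OAP nor the CBAP.
\end{thm}
\begin{proof}
Let $\Gamma_0$ be the image of $\Gamma$ in the adjoint group $\Sp(n,\R)/\{\pm1\}$. The preimage of $\Gamma_0$ in $\Sp(n,\R)$ has a torsion-free subgroup of finite index, and this subgroup embeds into $\Gamma_0$. So we may assume that $\Gamma$ is a lattice in $G=\Sp(n,\R)$.

The hypothesis says that $\eps=|\frac12-\frac1p|>\frac3{8n-6}$. For the long simple root $\beta=2e_n$, take $\chi=\det$. Then $\ell=0$, and the roots in $\Sigma_\chi$ that are not orthogonal to $\beta$ are the $2n-2$ roots $e_j\pm e_n$. Hence
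\[
\gamma(\beta,\det)=(4n-3)\eps-\tfrac32>0 .
\]
For a short simple root $\beta$, take $\chi=1$. Then $\ell=1$ and $N=4n-5$, so
\[
\gamma(\beta,1)=(8n-9)\eps-\tfrac52 .
\]
This is positive, because $3(8n-9)\geq5(4n-3)$ for $n\geq3$. The theorem now follows from Proposition \ref{prp:main} and Lemma \ref{lem:lattice}.
\end{proof}

\end{document}
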